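\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{Prescribed scalar curvatures in almost Hermitian geometry and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Zhou computed the two Hermitian scalar curvatures of Gauduchon's canonical connections in terms of the Riemannian scalar curvature and the intrinsic torsion. We prove a converse of their theorem. On a compact almost Hermitian manifold of real dimension at least $10$, any smooth function becomes the first Hermitian scalar curvature of any given canonical connection after a $C^0$-small change of the almost complex structure, with the Riemannian metric unchanged. For the Chern connection the dimension bound is sharp, while the second scalar curvature can be prescribed from dimension $6$ on. As an application to a problem of Lejmi--Upmeier, every conformal class on every compact almost complex manifold of dimension at least $6$ contains a non-K\"ahler almost Hermitian structure whose Riemannian scalar curvature is twice its Chern scalar curvature.
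\end{abstract}

\section{Introduction}

The Riemannian scalar curvature of a K\"ahler metric is twice its Chern scalar curvature. P. Gauduchon \cite{Gau1} showed that this equality characterizes K\"ahler metrics among the Hermitian metrics of a compact complex manifold. We study how much of this relation survives when the almost complex structure is arbitrary.

Let $(M,J,h)$ be an almost Hermitian manifold of real dimension $2n$, with Levi-Civita connection $\nabla$, fundamental form $F$, Lee form $\alpha_F=J\delta F$ and Riemannian scalar curvature $s$. Gauduchon's canonical connections $D^t$ \cite{Gau2} form the line through the Lichnerowicz connection $D^0$ and the Chern connection $D^1$. In a unitary frame, the curvature $K^t$ of $D^t$ has the two traces
\[
s_1(t)=\sum K^t(u_{\bar i},u_i,u_j,u_{\bar j}),\qquad s_2(t)=\sum K^t(u_{\bar i},u_j,u_i,u_{\bar j}),
\]
and $s_1(1)$ is the Chern scalar curvature. The main theorem of J. Fu and X. Zhou \cite[Theorem 1.1]{FZ} states that
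\begin{align}
s_1(t)={}&\tfrac s2-\tfrac5{12}|(dF)^-|^2+\tfrac1{16}|N^0|^2+\tfrac14|(dF)^+_0|^2\notag\\
&+\big[\tfrac1{4(n-1)}+\tfrac{t-1}2\big]|\alpha_F|^2+\tfrac{t-2}2\delta\alpha_F,\label{FZ1}\\
s_2(t)={}&\tfrac s2-\tfrac1{12}|(dF)^-|^2+\tfrac1{32}|N^0|^2-\tfrac{t^2-2t}4|(dF)^+_0|^2\notag\\
&-\big[\tfrac{t^2-2t}{4(n-1)}+\tfrac{(t+1)^2}8\big]|\alpha_F|^2-\tfrac{t+1}2\delta\alpha_F.\label{FZ2}
\end{align}
Here $(dF)^-$, $N^0$, $(dF)_0^+$, $\alpha_F$ represent the components of $\nabla F$ in the Gray--Hervella spaces $\mathcal W_1,\dots,\mathcal W_4$ \cite{GH}. Fu and Zhou deduced sign conditions on $\int(2s_1(t)-s)$ and $\int(s_1(t)-s_2(t))$ for certain classes and certain $t$. The conjecture on K\"ahler-like connections which they partly confirmed in this way was later proved by R. Lafuente and J. Stanfield \cite{LS}.

We ask which functions occur in \eqref{FZ1} and \eqref{FZ2}. The prescription problem has been studied for fixed $J$ and conformally varying metric, for instance by Y. Li, W. Zhou and X. Zhou \cite{LZZ}; there the answer depends on the sign of a Gauduchon degree. We fix the metric and vary $J$. Our main result is the following.

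\begin{thm}\label{A}\textup{(=Theorem \ref{main}.)}
Let $(M,J_0,h)$ be a compact almost Hermitian manifold of real dimension $2n$ and let $f\in C^\infty(M)$. For each of the following equations, $J_0$ is a uniform limit of smooth $h$-orthogonal almost complex structures $J$ such that $(M,J,h)$ is non-K\"ahler and solves the equation.

(1) $s_1(t)=f$, where $n\geq5$ and $t\in\R$ is arbitrary.

(2) $s_2(t)=f$, where $n\geq3$ and $\frac23<t<2$.

(3) $s_1(t)-s_2(t)=f$, where $n\geq5$, $-\frac23<t<2$ and $t\neq0$.
\end{thm}

Thus for $n\geq5$ neither $h$ nor the homotopy class of $J$ puts any restriction on $s_1(t)$. All three cases include the Chern connection. We do not determine the optimal ranges of $t$ in (2) and (3); see Remark \ref{range}.

M. Lejmi and M. Upmeier \cite{LU} proved that $2s_1(1)=s$ forces a compact almost Hermitian $4$-manifold to be K\"ahler, and asked whether there are compact non-K\"ahler solutions in higher dimensions. M. Dabkowski and M. Lock \cite{DL} had found non-compact ones by conformal deformation. Fu and Zhou \cite[Corollary 1.3]{FZ} excluded the class $\mathcal W_2\oplus\mathcal W_3\oplus\mathcal W_4$. L. Grama and A. Oliveira \cite{GO} answered the question affirmatively with invariant examples on certain flag manifolds. Taking $f=s/2$ in Theorem \ref{A}, we see that for $n\geq5$ \emph{every} Riemannian metric on a compact almost complex manifold occurs. With a conformal factor we also reach the two remaining dimensions.

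\begin{thm}\label{B}\textup{(=Theorem \ref{conf}.)}
Let $(M,J_0,h)$ be a compact almost Hermitian manifold of real dimension $2n\geq6$, and let $t\neq2$. Then $J_0$ is a uniform limit of smooth $h$-orthogonal almost complex structures $J$ such that, for some metric $\tilde h$ conformal to $h$, $(M,J,\tilde h)$ is non-K\"ahler and satisfies $2s_1(t)=s$.
\end{thm}

\begin{cor}\textup{(=Corollary \ref{LUcor}.)}
A compact manifold of dimension $2n\geq4$ carries a non-K\"ahler almost Hermitian structure with $2s_1(1)=s$ if and only if it is almost complex and $n\geq3$.
\end{cor}

The bound $n\geq5$ in Theorem \ref{A} (1) and the conformal factor in Theorem \ref{B} are both necessary. In terms of the Chern classes of $J$, put
\[
o(J)=c_1\quad(n=3),\qquad o(J)=c_4-c_1c_3+c_1^2c_2\quad(n=4).
\]

\begin{thm}\textup{(=Theorem \ref{obs}.)}
Let $M$ be a compact manifold of dimension $6$ or $8$.

(1) For every metric $h$ there is a constant $C$ such that every $h$-orthogonal $J$ with $s_1(1)<-C$ on $M$ has $o(J)=0$.

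(2) There is a metric $h$ such that every $h$-orthogonal $J$ with $2s_1(1)=s$ has $o(J)=0$.
\end{thm}

Our oscillating perturbations are modelled on Nash's twists \cite{Nash}. We also use Gromov's convex integration, his idea of inverting underdetermined operators by differential operators \cite[2.3.8]{Gro}, and the Nash--Moser theorem \cite{Ham}. Convex integration does not apply directly to $s_1(t)$, whose quadratic part has only one sign on tensors of rank one. We obtain the other sign from the transgression of the first Chern form.

In section 2 we view the scalar curvatures as first order operators in $J$. Section 3 constructs approximate solutions. In section 4 we pass to exact solutions and prove Theorem \ref{A}. Section 5 contains the applications and the obstruction.

Manifolds are connected and without boundary, and all objects are smooth. A \emph{structure} means an $h$-orthogonal almost complex structure. We use $h$ to identify vectors with covectors, and skew endomorphisms with $2$-forms, so that $J$ corresponds to $F$. Norms are those of \cite{FZ}; in particular $|F|^2=n$.

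\section{Scalar curvatures for a fixed Riemannian metric}

In this section, we rewrite \eqref{FZ1} and \eqref{FZ2} as quadratic expressions in $\nabla J$ and evaluate them on tensors of rank one. We assume that $M$ is compact and $n\geq3$.

Structures are the sections of a bundle $Z\to M$ with fibre $O(2n)/U(n)$. The tangent space of the fibre at $J$ is the space $E_J$ of skew endomorphisms anticommuting with $J$. It has the complex structure $A\mapsto JA$, complex dimension $\binom n2$, and the symplectic form $\Omega(A,A')=\frac12\la JA,A'\ra$. We identify the $1$-jet of a section with $(J,p)$, where $p=\nabla J\in T^*M\otimes E_J$. For $A\in E_J$,
\[
J^A:=Je^{-JA}=J+A+O(|A|^2)
\]
is again an orthogonal complex structure. For a covector $\xi\neq0$, the complex subspace $\N_\xi=\{A\in E_J:A\xi=0\}$ has real dimension $(n-1)(n-2)$, and $\N_\xi^\perp$ has real dimension $2n-2$. If $A\in\N_\xi$, then $J^A\xi=J\xi$.

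Let $\mathfrak R$ be the curvature operator of $h$, and let $s_J=2\la\mathfrak R(F),F\ra$ be the $J$-scalar curvature. It involves no derivative of $J$. By \cite[(2.7), (2.17)]{FZ},
\begin{align}
|\nabla F|^2&=\tfrac13|(dF)^-|^2+\tfrac14|N^0|^2+|(dF)^+|^2,\label{norm}\\
s-s_J&=\tfrac23|(dF)^-|^2-\tfrac14|N^0|^2+|\alpha_F|^2+2\delta\alpha_F,\label{sJ}
\end{align}
where $|(dF)^+|^2=|(dF)^+_0|^2+\frac1{n-1}|\alpha_F|^2$. Eliminating $\delta\alpha_F$ from \eqref{FZ1} and \eqref{FZ2} gives
\begin{align}
s_1(t)={}&\tfrac{ts+(2-t)s_J}4-\tfrac{2t+1}{12}|(dF)^-|^2+\tfrac{t-1}{16}|N^0|^2+\tfrac14|(dF)^+|^2+\tfrac t4|\alpha_F|^2,\label{s1}\\
s_2(t)={}&\tfrac{(1-t)s+(1+t)s_J}4+\tfrac{2t+1}{12}|(dF)^-|^2-\tfrac{2t+1}{32}|N^0|^2\notag\\
&+\tfrac{t(2-t)}4|(dF)^+|^2+\tfrac{1-t^2}8|\alpha_F|^2.\label{s2}
\end{align}
So each of $G=s_1(t)$, $s_2(t)$, $s_1(t)-s_2(t)$ has the form
\begin{equation}\label{G}
G[J]=V(J)+Q_J(\nabla J),
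\end{equation}
where $V$ is a function on $Z$ and $Q_J$ is a quadratic form on $T^*M\otimes E_J$. We write $B(p,p')=\la\Q p,p'\ra$ for its polarization, and put
\[
P[J]=\Q\nabla J.
\]
The operator $\Q$ acts as a scalar on each $\mathcal W_i$.

\begin{lem}\label{rank}
Let $|\xi|=1$ and $A=A'+A''\in\N_\xi\oplus\N_\xi^\perp$. Then
\[
Q(\xi\otimes A)=\tfrac12\big(q'|A'|^2+q''|A''|^2\big),
\]
where
\[
\begin{array}{c|ccc}
G&s_1(t)&s_2(t)&s_1(t)-s_2(t)\\ \hline
q'&0&t(2-t)/4&t(t-2)/4\\
q''&t/2&t(2-3t)/8&t(3t+2)/8
\end{array}
\]
For $G=s_1(t)$, the map $A\mapsto\Q(\xi\otimes A)$ is injective on $\N_\xi$.
\end{lem}

\begin{proof}
If $\nabla F=\xi\otimes A$, then $dF=\xi\wedge A$ and $|\alpha_F|=|A\xi|$. Put $x=\frac12|A'|^2$ and $y=\frac12|A''|^2$. We have $A''=\xi\wedge\zeta-J\xi\wedge J\zeta$ with $\zeta\perp\xi,J\xi$ and $|\zeta|^2=y$. The form $\xi\wedge A'$ is primitive, and its parts of types $(3,0)+(0,3)$ and $(2,1)+(1,2)$ have the same norm. The form $\xi\wedge A''=-\xi\wedge J\xi\wedge J\zeta$ has the second type and is orthogonal to both parts. Hence, using \eqref{norm} for the last equality,
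\[
|(dF)^-|^2=x,\quad|(dF)^+|^2=x+y,\quad|\alpha_F|^2=y,\quad|N^0|^2=\tfrac83x+4y.
\]
Substitution in \eqref{s1} and \eqref{s2} gives the table. If $0\neq A\in\N_\xi$, then $\xi\otimes A$ has a nonzero component in $\mathcal W_3$, and for $G=s_1(t)$ the operator $\Q$ does not vanish on $\mathcal W_3$.
\end{proof}

For $p\in T^*M\otimes E_J$, put $p^*\Omega(X,Y)=\Omega(p(X),p(Y))$. By \cite[(3.18), (4.17), (4.35)]{FZ}, the first Chern form $\rho_1(t)$ of $D^t$ satisfies
\begin{equation}\label{chern}
\rho_1(t)=\mathfrak R(F)+(\nabla J)^*\Omega+\tfrac t2\,d\delta F,\qquad s_1(t)=\la\rho_1(t),F\ra.
\end{equation}
The formula for $\rho_1(0)$ holds for any Euclidean vector bundle with a metric connection and an orthogonal complex structure. Given a path $J_\tau$ of structures, apply it to the pull-back of $TM$ to $M\times[0,1]$. Since the Chern form is closed,
\begin{equation}\label{trans}
\rho_1(0)[J_1]-\rho_1(0)[J_0]=d\int_0^1\Omega(\partial_\tau J_\tau,\nabla J_\tau)\,d\tau.
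\end{equation}

\begin{lem}\label{onto}
The structures with $d\alpha_F\not\equiv0$ are $C^\infty$-dense. If $J$ is such a structure, then:

(1) every smooth function equals $\la d\eta,F\ra$ for some $1$-form $\eta$;

(2) no structure sufficiently $C^0$-close to $J$ is K\"ahler for a metric conformal to $h$.
\end{lem}

\begin{proof}
The linearization of $J\mapsto d\alpha_F$ has principal symbol $A\mapsto\pm\xi\wedge JA\xi$, which is not zero. This proves the density.

The adjoint of $\eta\mapsto\la d\eta,F\ra$ is $\psi\mapsto\delta(\psi F)$, and it has injective symbol. The equation $\delta(\psi F)=0$ is equivalent to $d(\psi F^{n-1})=0$, that is, to $d\psi+\psi\alpha_F=0$. A nontrivial solution would vanish nowhere and make $\alpha_F$ exact. So the self-adjoint elliptic operator $\psi\mapsto\la d\delta(\psi F),F\ra$ is injective, hence surjective. This gives (1).

Choose $\eta$ with $\la d\eta,F\ra=1$. For a nearby structure and any conformal metric, the product $\la d\eta,\tilde F\ra$ is still positive. Integration by parts shows that $\tilde F$ is not coclosed, which gives (2).
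\end{proof}

Finally, put $S=2s_1(t)-s$ and $\tilde h=e^{v/(n-1)}h$. Under this change the first three norms in \eqref{FZ1} are multiplied by $e^{-v/(n-1)}$, and the Lee form becomes $\alpha_F+dv$. On $1$-forms, $\tilde\delta=e^{-v/(n-1)}(\delta-\la dv,\cdot\ra)$. With $\Delta=\delta d$, formula \eqref{FZ1} therefore gives
\begin{equation}\label{change}
e^{v/(n-1)}\tilde S=S+(t-2)\Delta v+\big(t+\tfrac1{n-1}\big)\la\alpha_F,dv\ra+\tfrac{2n-1}{2(n-1)}|dv|^2.
\end{equation}

\section{Oscillations of the almost complex structure}

In this section, we prescribe $s_1(t)$ up to a uniformly small error. Throughout the section $G=s_1(t)$. We denote by $U$ a closed coordinate ball, by $r$ a function supported in its interior, and by $\phi$ plus or minus a coordinate function. On $U$ we put $\xi=d\phi$ and
\[
\beta(A)=\la P[J],\xi\otimes A\ra\qquad(A\in\N_\xi).
\]
A bar denotes the mean value in the angular variables.

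\begin{lem}\label{flux}
Let $J$ be a structure and let $\eta=r^2d\phi$.

(1) If $n\geq5$, there are structures $J'$ for which
\[
J'-J\qquad\text{and}\qquad s_1(t)[J']-s_1(t)[J]-\la d\eta,F\ra
\]
are arbitrarily small in $C^0$.

(2) If $n\geq3$ and $t\neq2$, there are structures $J'$ and metrics $h'$ conformal to $h$ for which $J'-J$, $h'-h$ and $S[J',h']-S[J,h]-2\la d\eta,F\ra$ are arbitrarily small in $C^0$.
\end{lem}

\begin{proof}
Let $A$ and $\nu$ be sections of $\N_\xi$ over $U$ with $|A|=1$. Let $k(x,\theta)$ be $2\pi$-periodic in $\theta$ and zero for $x\notin\supp r$. Put
\[
\Psi=2\ep r(\cos\theta\,A+\sin\theta\,JA)+\ep^2k\nu,\qquad\J=J^\Psi,\qquad J_\ep(x)=\J(x,\phi(x)/\ep^2).
\]
Then $\nabla J_\ep=\nabla\J+\ep^{-2}\xi\otimes\partial_\theta\J$, where $\nabla\J$ is taken at fixed $\theta$. Since $\J\xi=J\xi$, we have $(\partial_\theta\J)\xi=0$ exactly. This has two consequences:
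\[
\delta F_\ep=\delta F+O(\ep),\qquad Q_\J(\xi\otimes\partial_\theta\J)=0,
\]
the second by Lemma \ref{rank}. Hence
\[
s_1(t)[J_\ep]=V(\J)+Q_\J(\nabla\J)+2\ep^{-2}B_\J(\nabla\J,\xi\otimes\partial_\theta\J).
\]
Taylor expansion in $\ep$, at fixed $(x,\theta)$, gives
\begin{equation}\label{exp}
s_1(t)[J_\ep]=s_1(t)[J]+\ep^{-1}m_1+m_2+2\beta(\nu)\partial_\theta k+O(\ep).
\end{equation}
Here $m_1=4r\beta(-\sin\theta\,A+\cos\theta\,JA)$, and $m_2(x,\theta)$ is a smooth function which does not depend on $k$ and vanishes for $x\notin\supp r$.

We claim that $\overline{m_2}=\la d\eta,F\ra$. To see this, take $k=0$, so that $\partial_\theta\Psi=J\Psi$. Apply \eqref{trans} to the path $J^{\tau\Psi}$, with $\theta=\phi/\ep^2$. The integrand is
\[
\tau\ep^{-2}\Omega(\Psi,J\Psi)\xi+O(\ep)=2\tau r^2\xi+O(\ep).
\]
Thus $\rho_1(t)[J_\ep]=\rho_1(t)[J]+d\eta_\ep$ with $\eta_\ep=\eta+O(\ep)$. For a smooth function $\psi$, we get
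\begin{align*}
\int_M\psi\,s_1(t)[J_\ep]&=\int_M\psi\la\rho_1(t)[J],F_\ep\ra+\int_M\la\eta_\ep,\delta(\psi F_\ep)\ra\\
&\longrightarrow\int_M\psi\big(s_1(t)[J]+\la d\eta,F\ra\big).
\end{align*}
On the other hand, $d\phi\neq0$, so integration by parts shows that the terms of mean zero in \eqref{exp} contribute $O(\ep)$ to the left side. As $\overline{m_1}=0$, the claim follows.

(1) By Lemma \ref{rank}, the linear map $\nabla J\mapsto\beta\in\N_\xi^*$ is surjective. So the condition $\beta=0$ has codimension $(n-1)(n-2)>2n$ in the space of $1$-jets. By Thom's transversality theorem, after a $C^\infty$-small change of $J$ we may assume that $\beta$ has no zero on $U$. Choose $\nu$ with $\beta(\nu)=1$. As $U$ is contractible and $\N_\xi$ has complex rank at least $2$, we can choose $A$ with $\beta(A)=\beta(JA)=0$. Then $m_1=0$. Solve $2\partial_\theta k=\overline{m_2}-m_2$ with $\bar k=0$. Now \eqref{exp} proves (1).

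(2) Take $k=0$ and any unit section $A$. For $i=1,2$, let $v_i$ be the solution of mean zero of
\[
(t-2)|\xi|^2\partial_\theta^2v_i=2(m_i-\overline{m_i}).
\]
Put $v=\ep^3v_1+\ep^4v_2$, with $\theta=\phi/\ep^2$. Then $v=O(\ep^3)$, $dv=O(\ep)$, and
\[
(t-2)\Delta v=-2\ep^{-1}m_1-2(m_2-\overline{m_2})+O(\ep).
\]
The Lee form of $J_\ep$ is bounded. Hence \eqref{change} and \eqref{exp} prove (2), with $h'=e^{v/(n-1)}h$.
\end{proof}

\begin{prop}\label{approx}
Let $J$ be a structure and let $g\in C^\infty(M)$.

(1) If $n\geq5$, there are structures $J'$ with $J'-J$ and $s_1(t)[J']-g$ arbitrarily small in $C^0$.

(2) If $n\geq3$ and $t\neq2$, there are structures $J'$ and metrics $h'$ conformal to $h$ with $J'-J$ and $S[J',h']-g$ arbitrarily small in $C^0$.
\end{prop}

\begin{proof}
By Lemma \ref{onto}, we may assume that $g-s_1(t)[J]$ in case (1), or $\frac12(g-S[J,h])$ in case (2), equals $\la d\eta,F\ra$. Take a partition of unity $\sum\chi^2=1$ subordinate to finitely many coordinate balls. For a large constant $C$,
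\[
\chi^2\eta=\sum_i\chi^2(\eta_i+C)\,dx^i+\sum_iC\chi^2\,d(-x^i).
\]
So $\eta$ is a finite sum of forms $r^2d\phi$. Apply Lemma \ref{flux} to these forms in succession. Each step changes $F$ and the metric arbitrarily little in $C^0$. Hence the increments $\la d(r^2d\phi),F\ra$, computed for the successive structures, add up to $\la d\eta,F\ra$ with an arbitrarily small error.
\end{proof}

We shall also need to make $P[J]$ large while hardly changing $s_1(t)$.

\begin{lem}\label{large}
Let $n\geq5$ and $C>0$. For any structure $J$ there are structures $J'$ with $|P[J']|^2>C$ on $M$, such that $J'-J$ and $s_1(t)[J']-s_1(t)[J]$ are arbitrarily small in $C^0$.
\end{lem}

\begin{proof}
Write $C+1$ as a finite sum of functions $r^2$. It suffices to increase $|P|^2$ by one such function, up to an arbitrarily small error.

By Lemma \ref{rank}, $\|A\|=|\Q(\xi\otimes A)|$ is a Euclidean norm on $\N_\xi$. Put $\beta'(A)=\la P[J],\Q(\xi\otimes A)\ra$. Linearly dependent pairs in $\N_\xi^*$ have codimension $(n-1)(n-2)-1>2n$. So $(\beta,\beta')$ can be uniformly approximated on $U$ by a pointwise independent pair. Its common kernel is a trivial bundle of rank at least $10$. Choose $\|\cdot\|$-orthonormal sections $A_1,A_2$ of this kernel. Then $\beta(A_i)$ and $\beta'(A_i)$ are as small as we wish.

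Put $J'=J^\Psi$, where $\Psi=\ep r(\sin\theta\,A_1-\cos\theta\,A_2)$ and $\theta=\phi/\ep$. With $A_\theta=\cos\theta\,A_1+\sin\theta\,A_2$, we have $\nabla J'=\nabla J+r\xi\otimes A_\theta+O(\ep)$. Since $Q(\xi\otimes A_\theta)=0$,
\begin{align*}
s_1(t)[J']&=s_1(t)[J]+2r\beta(A_\theta)+O(\ep),\\
|P[J']|^2&=|P[J]|^2+2r\beta'(A_\theta)+r^2+O(\ep).\qedhere
\end{align*}
\end{proof}

\section{Prescribed scalar curvatures of the canonical Hermitian connections}

In this section, we construct exact smooth solutions and prove the main theorem. The rapidly oscillating phases will be treated as independent variables on a torus.

Let $\F(\tau,W)$ be a nonlinear differential operator on a compact manifold, depending smoothly on a real parameter $\tau$ and taking sections $W$ of a vector bundle to functions. Assume that in local frames its linearization in $W$ is
\begin{equation}\label{lin}
Lu=\sum_\alpha\ell_{a_\alpha}u^\alpha,\qquad\ell_a\psi=a^0\psi+\sum_{i=1}^{2n}D_i(a^i\psi).
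\end{equation}
Here the $D_i$ are commuting vector fields, which depend smoothly on $\tau$ and need not be independent. The $a_\alpha$ are smooth $\R^{2n+1}$-valued functions of $\tau$ and of a finite jet of $W$. A direct computation gives
\[
[\ell_a,\ell_b]=\ell_{[a,b]},\qquad[a,b]=\sum_{i=1}^{2n}(a^iD_ib-b^iD_ia).
\]
By a \emph{bracket} we mean any expression obtained from the $a_\alpha$ by this operation and by constant linear combinations.

We use the following form of the Nash--Moser theorem \cite[II.2.2 and Theorem III.1.1.3]{Ham}. Nonlinear differential operators on compact manifolds are smooth tame maps. A smooth tame map whose derivative has a smooth tame family of right inverses has a smooth local right inverse through each point. The case $m=1$ of the next lemma follows the idea of Tougeron's implicit function theorem \cite{Tou}.

\begin{lem}\label{NM}
Let $m\in\{0,1\}$, and let $W_\tau$ be a smooth path with $\F(\tau,W_\tau)=O(\tau^{2m+1})$. Suppose that near each point there are brackets $\tau^mc_0,\dots,\tau^mc_{2n}$, where the $c_\nu$ are smooth functions of $\tau$ and of a finite jet of $W$, and are linearly independent at $(0,W_0)$. Then there is a smooth path $\tilde W_\tau$, defined for small $|\tau|$, with $\tilde W_0=W_0$ and $\F(\tau,\tilde W_\tau)=0$.
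\end{lem}

\begin{proof}
For $(\tau,W)$ near $(0,W_0)$, Cramer's rule gives local functions $g_\nu$ with $\sum g_\nu c_\nu=(1,0,\dots,0)$. Then $\sum\ell_{\tau^mc_\nu}\circ g_\nu=\tau^m$. Expanding the commutators shows that the operator of every bracket is $L$ composed on the right with a differential operator. Composing these local identities on the right with a partition of unity, we obtain a linear differential operator $R(\tau,W)$ such that
\[
L\circ R(\tau,W)=\tau^m.
\]
Its coefficients are smooth functions of $\tau$ and of a finite jet of $W$. If $m=0$, apply the Nash--Moser theorem to $(\tau,W)\mapsto(\tau,\F(\tau,W))$.

Let $m=1$. Put $R_\tau=R(\tau,W_\tau)$ and introduce new unknowns $u,z$ by
\[
W=W_\tau+\tau(R_\tau u+\tau z),\qquad\mathcal H(\tau,u,z)=\tau^{-2}\F(\tau,W).
\]
By Taylor's formula, $\mathcal H$ is a differential operator depending smoothly on $\tau$, also at $\tau=0$, and $\mathcal H(0,0,0)=0$. Since $W-W_\tau$ is divisible by $\tau$, the operator
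\[
g\longmapsto(\dot u,\dot z)=\big(g,\ \tau^{-1}(R(\tau,W)-R_\tau)g\big)
\]
is also smooth in $\tau$. It gives $\dot W=\tau R(\tau,W)g$, so it is a right inverse of the linearization of $\mathcal H$. Apply the Nash--Moser theorem to $(\tau,u,z)\mapsto(\tau,\mathcal H)$.
\end{proof}

\begin{prop}\label{exact}
Let $n\geq3$. Let $G$ be one of the operators in Lemma \ref{rank} or its negative, and suppose that $q''>0$. There is a constant $\sigma>0$, depending only on $(M,h)$ and $G$, with the following property. If $f\in C^\infty(M)$ and a structure $J$ satisfy
\begin{equation}\label{sub}
0<f-G[J]<\sigma|P[J]|^2\quad\text{on }M,
\end{equation}
then $J$ is a uniform limit of structures $J'$ with $G[J']=f$.
\end{prop}

\begin{proof}
Let $Y$ be the compact manifold of triples $y=(x,J,\Pi)$, where $J\in Z_x$ and $\Pi\in T_x^*M\otimes E_J$ has norm $1$. Let $E\to Y$ be the bundle with fibre $E_J$. For a covector $\xi$, define $\Pi_\xi\in E_J$ by $\la\Pi_\xi,A\ra=\la\Pi,\xi\otimes A\ra$. Steps 1--3 take place over $Y$ and do not involve the given structure.

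\emph{Step 1. Phases.} There are functions $\phi_1,\dots,\phi_N$ on $M$ and sections $A_1,\dots,A_N$ of $E$ such that, with $\xi_j=d\phi_j$:

(i) $\la\Pi,\xi_j\otimes A_j\ra=0$, and $Q(\xi_j\otimes A_j)>0$ wherever $A_j\neq0$;

(ii) for each $y\in Y$ and each covector $\zeta\neq0$, some $j$ has $B(\xi_j\otimes A_j,\zeta\otimes A_j)\neq0$;

(iii) if $0\neq k\in\mathbb Z^N$ and $\sum|k_j|\leq3$, then $\Pi_{k\cdot\xi}$ has no zero on $K_k=\bigcap_{k_j\neq0}\supp A_j$, where $k\cdot\xi=\sum k_j\xi_j$.

Indeed, fix $y$ and a unit covector $\zeta$. Choose a unit $\xi$ near $\zeta$ with $\Pi_\xi\neq0$, and a unit $A\in\N_\xi^\perp$ orthogonal to $\Pi_\xi$. Then $Q(\xi\otimes A)=q''/2$, so $B(\xi\otimes A,\zeta\otimes A)>0$ if $\xi$ is close enough to $\zeta$. Choose $\phi$ with $d\phi(x)=\xi$. Extend $A$ to a section of $\Pi_{d\phi}^\perp$ near $y$, and cut it off in a small neighbourhood on which $\Pi_{d\phi}\neq0$. By compactness, finitely many such pairs satisfy (i) and (ii). Now replace $\phi_j$ by $\Lambda^j\phi_j$ with $\Lambda$ large. On $K_k$, the term of highest index in $\Pi_{k\cdot\xi}$ dominates the others, which gives (iii).

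\emph{Step 2. An approximate solution on the torus.} For a section $w$ of $E$ over $Y\times T^N$, put
\[
Dw=\sum_j\xi_j\otimes\partial_{\theta_j}w,\qquad\Phi(w)=\la\Pi,Dw\ra+\tfrac12Q(Dw).
\]
Let $w_1=\sum A_j\sin\theta_j$, so that $\la\Pi,Dw_1\ra=0$. Define successively $w_2$ and $w_3$ as follows. Put $R_2=\frac12Q(Dw_1)$ and $R_3=B(Dw_1,Dw_2)$, and let $w_l$ have mean zero and Fourier coefficients
\[
\hat w_l(k)=\sqrt{-1}\,\hat R_l(k)\,\Pi_{k\cdot\xi}/|\Pi_{k\cdot\xi}|^2\qquad(k\neq0,\ l=2,3).
\]
Inductively, $\hat R_l(k)$ is supported in $K_k$, and it vanishes if $\sum|k_j|>l$. So $w_l$ is smooth by (iii), and $\la\Pi,Dw_l\ra=\overline{R_l}-R_l$. It follows that
\[
\Phi(\tau w_1+\tau^2w_2+\tau^3w_3)=\mu(\tau,y)+O(\tau^4),\qquad\mu=\tau^2\overline{R_2}+\tau^3\overline{R_3}.
\]
By (i) and (ii), $\overline{R_2}=\frac14\sum Q(\xi_j\otimes A_j)>0$ on $Y$.

\emph{Step 3. An exact solution on the torus.} We apply Lemma \ref{NM} with $m=1$ to
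\[
\F(\tau,W)=\tau^{-1}(\Phi(\tau W)-\mu),\qquad W_\tau=w_1+\tau w_2+\tau^2w_3.
\]
In local coordinates on $M$, put $D_i=\sum_j\partial_i\phi_j\,\partial_{\theta_j}$. The linearization is $Lu=\la\Pi+\tau\Q DW,Du\ra$. For a local section $v$ of $E$ independent of $\theta$, we have $L(\psi v)=\ell_{a_v}\psi$, where
\[
a_v^i=\la\Pi+\tau\Q DW,dx^i\otimes v\ra,\qquad a_v^0=-\sum_iD_ia_v^i.
\]
Define vectors $X_v$ and $T_{j,v}$ by $\zeta(X_v)=\la\Pi_\zeta,v\ra$ and $\zeta(T_{j,v})=B(\xi_j\otimes A_j,\zeta\otimes v)$. For $W=w_1$,
\[
a_v=(0,X_v)+\tau\sum_jb_{j,v},\qquad b_{j,v}=\big(\sin\theta_j\;\xi_j(T_{j,v}),\ \cos\theta_j\;T_{j,v}\big).
\]
For any $W$, the part of $a_v$ of order zero in $\tau$ is independent of $\theta$. So all iterated commutators are divisible by $\tau$.

Fix a point $(y,\theta)$. Only the indices with $A_j(y)\neq0$ contribute there, and we restrict to them. By (iii), the vectors $\pm\Pi_{\xi_j}$ are nonzero and distinct. Choose $v_0$ such that the numbers $\pm\omega_j$, where $\omega_j=\la\Pi_{\xi_j},v_0\ra$, are nonzero and distinct. For $l\geq1$, at $\tau=0$ and $W=w_1$,
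\[
\tau^{-1}(\operatorname{ad}a_{v_0})^la_v=\sum_j\omega_j^{l-1}\partial_{\theta_j}^lb_{j,v_j},\qquad v_j=\omega_jv-\xi_j(X_v)v_0.
\]
Write $\sin\theta_j$ and $\cos\theta_j$ as exponentials, and use the Vandermonde determinant of the numbers $\pm\sqrt{-1}\,\omega_j$. We find that the span of these vectors, for $1\leq l\leq2N$, contains $(\xi_j(T_{j,v_j}),0)$ and $(0,T_{j,v_j})$ for every $j$. For $v=A_j(y)$ we have $v_j=\omega_jA_j$, by (i). So, as $v$ varies, the span contains all the vectors
\[
\big(Q(\xi_j\otimes A_j),0\big)\qquad\text{and}\qquad(0,T_{j,A_j}).
\]
By (i) and (ii), it is all of $\R^{2n+1}$.

Lemma \ref{NM} now gives a smooth family $\tilde W_\tau$, for $|\tau|\leq\tau_0$, with $\Phi(\tau\tilde W_\tau)=\mu(\tau,y)$. Decrease $\tau_0$ so that, for $0<\tau\leq\tau_0$, we have $\partial_\tau\mu>0$ and the brackets at $(\tau,\tilde W_\tau)$ span $\R^{2n+1}$ everywhere. Put $\sigma=2\min_Y\mu(\tau_0,\cdot)$.

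\emph{Step 4. The solution on $M$.} Let $J$ satisfy \eqref{sub}, and write $P=P[J]$. Then $P$ has no zero, so $y(x)=(x,J,P/|P|)$ is a smooth map to $Y$. By \eqref{sub}, there is a smooth function $\tau:M\to(0,\tau_0)$ with
\[
2\mu(\tau(x),y(x))=(f-G[J])/|P|^2.
\]
Put $w_0(x,\theta)=|P|\,\tau(x)\,\tilde W_{\tau(x)}(y(x),\theta)$. By homogeneity,
\[
V(J)+Q_J(\nabla J+Dw_0)=f\quad\text{on }M\times T^N.
\]
For a section $w$ of $E_J$ over $M\times T^N$, put $\J=J^{\ep w}$ and
\[
\F(\ep,w)=V(\J)+Q_\J(\nabla\J+\ep^{-1}D\J)-f.
\]
In a local frame, this is a smooth function of $\ep$, $x$, $w$ and the $D_i^\ep w$, where
\begin{equation}\label{Dep}
D_i^\ep=\ep\,\partial_{x^i}+\sum_j\partial_i\phi_j\,\partial_{\theta_j}.
\end{equation}
These vector fields commute, so the linearization has the form \eqref{lin}. At $\ep=0$ we have $\F(0,w)=V(J)+Q_J(\nabla J+Dw)-f$, which vanishes at $w_0$. The brackets at $(0,w_0)$ involve only $\theta$-derivatives. They agree, up to powers of $2|P|$, with those of Step 3 at $(\tau(x),y(x),\theta)$, so they span $\R^{2n+1}$.

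Lemma \ref{NM}, with $m=0$ and parameter $\ep$, gives solutions $w_\ep\to w_0$ of $\F(\ep,w_\ep)=0$. Restrict $J^{\ep w_\ep}$ to $\theta_j=\phi_j(x)/\ep$. By the chain rule, the resulting structure $J'$ satisfies $G[J']=f$, and $J'-J=O(\ep)$.
\end{proof}

For the Lichnerowicz connection we have $q'=q''=0$, so Proposition \ref{exact} does not apply. In this case we let $J$ oscillate in an isotropic torus of the fibre.

\begin{prop}\label{zero}
Let $n\geq5$ and $f\in C^\infty(M)$. Every structure $J$ is a uniform limit of structures with $s_1(0)=f$.
\end{prop}

\begin{proof}
Since $\binom n2\geq2n$, the bundle $E_J$ has sections $A_1,\dots,A_n$ which are orthonormal for its Hermitian metric. A nonzero element of $E_J$ has real rank at least $4$. Hence, for generic functions $\phi_1,\dots,\phi_{n-1}$, the following holds at every point:
\begin{equation}\label{pair}
A_nd\phi_b\neq0\quad\text{and}\quad d\phi_b\wedge d\phi_c\neq0\qquad\text{for some }b,c<n.
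\end{equation}
Indeed, the vanishing of all $A_nd\phi_b$ has codimension at least $4(n-1)$, and the vanishing of all $d\phi_b\wedge d\phi_c$ has codimension $(n-2)(2n-1)$; both numbers exceed $2n$. Add functions $\phi_n,\dots,\phi_N$ so that $(\phi_1,\dots,\phi_N)$ is an immersion. Define $D$, $D_i$ and $D_i^\ep$ as in the preceding proof.

The form $\Omega$ is invariant on the symmetric space $O(2n)/U(n)$, hence closed. The $U(n)$-equivariant Darboux theorem gives a fibrewise symplectic map $\kappa$ from a neighbourhood of the zero section of $E_J$ to $Z$, with $\kappa(A)=J+A+O(|A|^2)$. Let $g_b=\theta_b+\gamma_b(x,\theta)$ for $1\leq b\leq n$, where the small functions $\gamma_b$ will be chosen below. For small positive functions $I_1,\dots,I_n$ on $M\times T^N$, put
\begin{align*}
\J&=\kappa\Big(\sum_b\sqrt{I_b}\,(\cos g_b\,A_b+\sin g_b\,JA_b)\Big),\\
\F(\ep,I)&=\big\la(\ep\nabla\J+D\J)^*\Omega,\J\big\ra+\ep^2\big(\tfrac12s_\J-f\big).
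\end{align*}
By \eqref{chern}, if $\F(\ep,I)=0$ with $\ep\neq0$, then the restriction of $\J$ to $\theta_j=\phi_j/\ep$ satisfies $s_1(0)=f$. Since $\kappa$ is symplectic,
\[
\F(0,I)=\tfrac14\sum_b\la DI_b\wedge Dg_b,\J\ra.
\]
This vanishes for the constants $I_b=\tau^2$, for which $\J-J=O(\tau)$. By Lemma \ref{NM} with $m=0$, it remains to choose $\gamma$, for any given small $\tau>0$, so that the brackets at this solution span $\R^{2n+1}$ everywhere.

Let $F^{ij}$ be the components of $\J$ as a bivector, and let $C_e=\partial\J/\partial g_e\in E_\J$. Summing over $i,j$ and dropping the factor $\frac14$, the coefficients in \eqref{lin} are
\[
a_b=\Big(-\sum_eC_e^{ij}D_ig_e\,D_jg_b,\ X_b\Big),\qquad X_b^i=F^{ij}D_jg_b.
\]
Put $Y_b^i=C_n^{ij}D_jg_b$. We have $Y_b\perp X_b$, because $\J C_n$ is skew. Also
\[
\tau^{-1}C_n=-\sin g_n\,A_n+\cos g_n\,JA_n+O(\tau).
\]
Fix $\tau$ small and keep $\gamma$ small in $C^1$. By \eqref{pair}, $M\times T^N$ is covered by finitely many compact sets, on each of which some pair $b,c<n$ satisfies $Y_b\neq0$ and $X_b\wedge X_c\neq0$.

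On such a set consider $e_l=(\operatorname{ad}a_b)^la_c$ for $l\geq1$. It depends on the $D$-derivatives of $g$ of order at most $l+1$, and is affine in those of order $l+1$. These derivatives can be varied freely, because the $D_i$ are independent. We claim that the resulting affine map is onto $\R^{2n+1}$.

The top derivatives of $g_c$ enter the last $2n$ components through $F^{ij}(D^{l+1}g_c)(X_b,\dots,X_b,\partial_j)$, which is an arbitrary vector. The top derivatives of $g_n$ enter only the first component, by contraction with the symmetric tensor
\[
-X_b^{\,l-1}\,(X_bY_c-X_cY_b).
\]
If this tensor were zero, unique factorization in the symmetric algebra would make $Y_b$ a multiple of $X_b$. This is impossible, since $0\neq Y_b\perp X_b$. The claim follows.

By this triangular structure, $(e_1,\dots,e_d)$ is a submersion on the space of $(d+1)$-jets of $\gamma$, over the open set under consideration. The $d$-tuples which do not span $\R^{2n+1}$ form a finite union of submanifolds of codimension at least $d-2n$. Take $d>4n+N$, so that this codimension exceeds $\dim(M\times T^N)$. By Thom's transversality theorem, a generic small $\gamma$ makes $e_1,\dots,e_d$ span at all points of each of the compact sets.
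\end{proof}

\begin{thm}\label{main}
Let $(M,J_0,h)$ be compact of real dimension $2n$, and let $f\in C^\infty(M)$. Then $J_0$ is a uniform limit of non-K\"ahler structures with $G=f$ in each of the following cases:

(1) $G=s_1(t)$, $n\geq5$, $t\in\R$;

(2) $G=s_2(t)$, $n\geq3$, $\frac23<t<2$;

(3) $G=s_1(t)-s_2(t)$, $n\geq5$, $-\frac23<t<2$, $t\neq0$.
\end{thm}

\begin{proof}
By Lemma \ref{onto}, we may first perturb $J_0$ so that all $C^0$-close structures are non-K\"ahler. The case $t=0$ of (1) is Proposition \ref{zero}. In all other cases $q''\neq0$. After changing the signs of $G$ and $f$ if necessary, we have $q''>0$. By Proposition \ref{exact}, it suffices to approximate $J_0$ uniformly by solutions of \eqref{sub}.

(1) By Proposition \ref{approx}, we can arrange $0<f-G<2$. By Lemma \ref{large}, we can keep these inequalities and achieve $|P|^2>2/\sigma$. Then \eqref{sub} holds.

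(2), (3) We use Gromov's theorem \cite[2.4.3]{Gro}, \cite[Chapter 18]{EM}, in the following form. Let $\mathcal R$ be an open set of $1$-jets of sections of $Z$. Suppose that $\mathcal R$ is ample: in each affine space $p+\xi\otimes E_J$, every component of $\mathcal R$ has the whole space as its convex hull. If $(J_0,p)$ is a section of $\mathcal R$, then $J_0$ is a uniform limit of structures whose $1$-jets lie in $\mathcal R$. We take
\[
\mathcal R=\{(J,p):0<f-V(J)-Q_J(p)<\sigma|\Q p|^2\}.
\]

In both cases $q'q''<0$, by Lemma \ref{rank}. So on $p+\xi\otimes E_J$ the function $k=f-V-Q$ has a nondegenerate quadratic part with both indices at least $2$. In particular, the convex function $|\Q p|^2$ is proper there. Consider a point of $\mathcal R$ in this affine space, and let $k_0>0$ be the value of $k$ at it. There is an isotropic $2$-plane for the quadratic part, hence an isotropic direction in the kernel of $dk$ at the point. Along this line $k=k_0$, and along one of its two rays $|\Q p|^2$ does not decrease. This ray stays in $\mathcal R$. In suitable coordinates, $k$ is $|x|^2-|y|^2$ plus a constant, where $x$ and $y$ each have at least two components. The part of $\{k=k_0\}$ outside a large ball is therefore connected, and its convex hull is the whole space. It lies in $\mathcal R$ and meets the ray. So $\mathcal R$ is ample.

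It remains to find a section of $\mathcal R$ over $J_0$. The bundles $\mathcal W_1,\mathcal W_2,\mathcal W_3$ have real ranks
\[
\tfrac13n(n-1)(n-2),\qquad\tfrac23n(n^2-1),\qquad n(n+1)(n-2).
\]
The last two exceed $2n$ for $n\geq3$, and the first does so for $n\geq5$. In case (2), $Q$ has opposite signs on $\mathcal W_2$ and $\mathcal W_3$, by \eqref{s2}. In case (3), its signs on the three bundles are, up to the overall sign, those of $-(2t+1)$, $4t-1$ and $(t-1)^2$. Both signs occur among these. So in either case there are sections $p_\pm$ of two different bundles with $Q(p_\pm)=\pm1$. Take $p=\lambda_+p_++\lambda_-p_-$, where $\lambda_\pm$ are large functions with $\lambda_+^2-\lambda_-^2=f-V(J_0)-1$. Then $(J_0,p)$ lies in $\mathcal R$.
\end{proof}

\begin{rem}\label{range}
Some restriction on $t$ is needed in (2). By \eqref{FZ2} and \eqref{sJ},
\[
\int_Ms_2(t)=\int_M\Big(\tfrac{3s+s_J}8+\tfrac{t(2-t)}4|(dF)^+|^2-\tfrac{t(t+2)}8|\alpha_F|^2\Big).
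\]
For $t\geq2$, for $t=0$ and for $t\leq-2$, this is bounded above in terms of $h$ alone. In particular the endpoint $2$ is sharp.
\end{rem}

\section{Some applications}

In this section, we apply the preceding results to the problem of Lejmi and Upmeier, and we explain why dimensions $6$ and $8$ are exceptional.

\begin{thm}\label{conf}
Let $(M,J_0,h)$ be compact of real dimension $2n\geq6$, and let $t\neq2$. Then $J_0$ is a uniform limit of structures $J$ such that, for some metric $\tilde h$ conformal to $h$, $(M,J,\tilde h)$ is non-K\"ahler and satisfies $2s_1(t)=s$.
\end{thm}

\begin{proof}
By Lemma \ref{onto}, we may assume that no structure near $J_0$ is K\"ahler for a metric conformal to $h$. Put $\gamma=\frac{2n-1}{2(n-1)}$ and $\psi=e^{\gamma v/(2-t)}$. Then \eqref{change} becomes
\[
-\frac{\gamma}{(t-2)^2}\,e^{v/(n-1)}\tilde S\,\psi=\mathcal L_J\psi,
\]
where
\[
\mathcal L_J\psi=\Delta\psi+\frac{t+\frac1{n-1}}{t-2}\la\alpha_F,d\psi\ra-\frac{\gamma}{(t-2)^2}S[J,h]\,\psi.
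\]
The linear elliptic operator $\mathcal L_J$ has a real principal eigenvalue $\lambda(J)$, which depends continuously on its coefficients. Both $\mathcal L_J$ and its adjoint have a positive eigenfunction for this eigenvalue. Pairing with the eigenfunction of the adjoint, we see that $\lambda(J)$ has the sign of $\mathcal L_J\psi$ whenever $\psi>0$ and $\mathcal L_J\psi$ has no zero.

Apply Proposition \ref{approx} (2) with $g=\pm1$. It gives structures $J_\pm$ arbitrarily close to $J_0$, and conformal metrics for which $\pm S>0$. Hence $\lambda(J_+)<0<\lambda(J_-)$. Write $J_\pm=J_0^{A_\pm}$ with $A_\pm$ small in $C^0$, and join $A_-$ to $A_+$ by a segment. Some structure $J$ on the resulting path has $\lambda(J)=0$. Its positive eigenfunction $\psi$ defines a conformal metric with $\tilde S=0$.
\end{proof}

\begin{cor}\label{LUcor}
A compact manifold of dimension $2n\geq4$ carries a non-K\"ahler almost Hermitian structure with $2s_1(1)=s$ if and only if it is almost complex and $n\geq3$.
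\end{cor}

\begin{proof}
For $n\geq3$, use Theorem \ref{conf}. For $n=2$ there is no such structure, by \cite{LU} or \cite[Theorem 5.2]{FZ}.
\end{proof}

Theorem \ref{main} also determines the possible pairs $(s,s_1(t))$.

\begin{cor}
Let $(M,J_0)$ be a compact almost complex manifold of real dimension $2n\geq10$, and let $t\in\R$. A pair $(f_0,f_1)$ of smooth functions equals $(s,s_1(t))$ for some almost Hermitian structure $(J,h)$ with $J$ homotopic to $J_0$ if and only if $f_0$ is the scalar curvature of a Riemannian metric. This holds whenever $f_0$ is negative somewhere.
\end{cor}

\begin{proof}
For any metric $h$, the structure $J_0$ is homotopic to an $h$-orthogonal one. Apply Theorem \ref{main} (1). The last sentence is a theorem of Kazdan and Warner \cite{KW}.
\end{proof}

We turn to low dimensions. For $t=1$, formula \eqref{s1} reads
\begin{equation}\label{one}
4s_1(1)=s+s_J-|(dF)^-|^2+|(dF)^+|^2+|\alpha_F|^2.
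\end{equation}
If $n=2$, then $(dF)^-=0$, so $s_1(1)$ is bounded below in terms of $h$. If $n=3$ or $4$, there is a topological obstruction.

\begin{thm}\label{obs}
Let $M$ be a compact manifold of dimension $2n=6$ or $8$.

(1) If $4s_1(1)<s+s_J$ on $M$, then $o(J)=0$. In particular this holds if $s_1(1)<-C$ on $M$, where $C$ depends only on $h$.

(2) There is a metric $h$ such that every $h$-orthogonal $J$ with $2s_1(1)=s$ has $o(J)=0$.
\end{thm}

\begin{proof}
(1) By \eqref{one}, the $(3,0)$-part of $dF$ is a nowhere vanishing section of $\Lambda^{3,0}$. So the top Chern class of this bundle is zero. For $n=3$, this class is $-c_1$. For $n=4$, we have $\Lambda^{3,0}\cong T^{1,0}\otimes\Lambda^{4,0}$, with top Chern class
\[
\sum_{i=0}^4c_i(-c_1)^{4-i}=c_4-c_1c_3+c_1^2c_2.
\]
The second assertion follows because $s+s_J$ is bounded on the compact manifold $Z$.

(2) Let $W$ be the Weyl operator. By \cite[(2.16)]{FZ},
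\[
s-s_J=\tfrac{2(n-1)}{2n-1}\,s-2\la W(F),F\ra.
\]
G. Catino \cite[Theorem 1.1]{Cat} proved that, for every constant $C$, every compact manifold of dimension at least $4$ has a metric with $s+C|W|<0$. If $C$ is large in terms of $n$, this metric satisfies $s<s_J$ for every orthogonal $J$. Then $2s_1(1)=s$ implies $4s_1(1)<s+s_J$, and (1) applies.
\end{proof}

\begin{rem}
On a non-spin $6$-manifold such as $\mathbb{CP}^2\times\mathbb{CP}^1$, every almost complex structure has $c_1\neq0$. For the standard structure of $\mathbb{CP}^4$, the class $o(J)$ evaluates to $5-50+250=205$. Thus, for $t=1$, Theorem \ref{main} (1) is false in dimensions $6$ and $8$, and the conformal factor in Theorem \ref{conf} cannot be omitted there. We do not know whether $o(J_0)$ is the only obstruction in these two dimensions.
\end{rem}

\end{document}
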